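\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\W{{\mathcal W}}
\def\h{{\mathfrak h}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Co{{\mathbb C}}
\def\E{{\mathbb E}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Orbifolds of Lattice Conformal Nets:\\ A Direct Classification of Their Representations}
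\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong and Xu which lists the irreducible representations of the orbifold of an even lattice net by a finite group of lifted isometries. The solitons are built in one step from a twisted loop group and are shown to be locally normal by averaging. Completeness of the list follows by induction of representations, with no counting of indices. We also compute the $\mu$-index of a lattice net directly. 2020 MSC: 81R15, 81T40, 17B69.
\end{abstract}

\section{Introduction}

Let $\A_Q$ be the conformal net of a positive definite even lattice $Q$, and let $\Gamma$ be a finite group of automorphisms of $\A_Q$ which lift isometries of $Q$. The main theorem of Dong and Xu \cite[Th.~4.30]{DX} describes the irreducible representations of the orbifold $\A_Q^\Gamma$. For each $\s\in\Gamma$ there are $|(Q^*/Q)^\s|$ solitons, realized on twisted Fock spaces. One takes a soliton from each $\Gamma$-orbit and decomposes it under its stabilizer. This gives every irreducible representation of $\A_Q^\Gamma$ exactly once, and these representations generate a unitary modular tensor category. Our purpose is to give a simpler proof (Th.~\ref{main}).

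The proof in \cite{DX} has three parts. Complete rationality of $\A_Q$ is deduced from the dichotomy argument of Longo and Xu \cite{LX}. The solitons are made from the twisted modules of \cite{Le,BK}, first for the sublattice $2NQ$ by means of an $N$-fold covering, and then for $Q$. Finally the solitons are separated by a monodromy computation, and their indices are estimated and summed with the help of \cite{KLX}. The third part can be replaced by the categorical description of orbifolds due to M\"uger \cite{M}, which Mar\'in-Salvador has extended to non-rational nets and applied to the Heisenberg net \cite{MS1,MS2}. The first part also falls under a general theorem on vertex operator algebras in the preprint \cite{O}, by Gui's comparison of the two definitions of $\A_Q$ \cite{G}. These replacements rest on large theories, and neither gives the solitons explicitly.

We use none of these results, and treat each part by a direct argument.

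First, the two-interval inclusion of $\A_Q$ is computed on Fock space (Th.~\ref{rational}). This is the direct proof asked for in \cite[Remark 3.20]{DX}. It starts from the description of $\A_Q$ as an extension of the Heisenberg net (cf.\ \cite{Bi}), and one step is in the spirit of Landstad's theorem on crossed products \cite{La}.

Second, the twisted loop group is defined as a quotient of a loop group on the line (Definition \ref{Gsigma}). It contains all the local groups, with the correct twist, by construction. The twisted and untwisted two-point functions differ by a smooth kernel. For Weyl algebras this is the usual reason for local normality \cite{AY,V}, but here loops with nonzero winding must be included too. We observe that the two states become \emph{equal} on a local group once each is averaged over conjugation by a suitable random smooth loop (Prop.~\ref{normal}). This handles all windings together. The device of absorbing a smooth difference of covariances into two Gaussian fields comes from probability; see Junnila, Saksman and Webb \cite{JSW}.

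Third, the action of $\Gamma$ on a local algebra has Galois coordinates in the sense of \cite{CHR}. From them we get short proofs of the two facts about orbifolds which we need (Lemmas \ref{descent} and \ref{induction}). The facts themselves are essentially in \cite{KLX,M}, and the induction is a form of that of \cite{LR}. Completeness then comes down to the uniqueness of positive energy representations of a Heisenberg group, which we prove as in the untwisted case \cite[\S9.5]{PS}.

Besides the standard properties of nets and the Stone--von Neumann theorem, we quote three results. These are the general Th.~\ref{orb}, on which \cite{DX} also relies, the trace class criterion for the split property, and Araki's duality on Fock space. The formula for the index of a soliton, a by-product of the counting in \cite{DX}, is neither needed nor reproved. One point in the statement of \cite{DX} has to be adjusted: the action of a centralizer on the labels of the solitons is affine, and need not be linear (Remark \ref{labels}).

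Section 2 contains the general material on orbifolds and solitons. In \S3 we define $\A_Q$ and prove that it is completely rational. In \S4 we construct and classify the solitons and prove Th.~\ref{main}.

\section{Preliminaries}

\subsection{Conformal nets}

Put $S^1=\R/\Z$. An open interval of $\R$ is \emph{short} if its length is less than $1$. We use the same letter for a short interval and its image in $S^1$.

A \emph{net} $\A$ is an irreducible local M\"obius covariant net on a separable Hilbert space, with vacuum $\Omega$. Diffeomorphism covariance will play no role. Recall that $\A(I)$ is a type III factor, that $\A(I)'=\A(I')$, that $\Omega$ is cyclic and separating for $\A(I)$, and that the modular group is geometric and ergodic (cf.\ \cite{GL2}). We write $r_t:\A(I)\to\A(I+t)$ for the action of the rotations. A \emph{representation} of $\A$ is a family of normal representations of the algebras $\A(I)$, $I\subset S^1$, on one Hilbert space, compatible with inclusions.

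\subsection{The orbifolds}

Let $\Gamma$ be a finite group of unitaries which fix $\Omega$ and normalize each $\A(I)$. Then $\Gamma$ commutes with the M\"obius group, and the fixed point algebras form a net $\B=\A^\Gamma$. The action on $\A(I)$ is outer: a unitary of $\A(I)$ which implements an element of $\Gamma$ preserves the vacuum state, so it is fixed by the modular group and is a scalar.

For each $I$ there are finitely many $x_i,y_i\in\A(I)$ with
\begin{equation}\label{galois}
\sum_i x_i\,g(y_i)=\delta_{g,1}\qquad(g\in\Gamma).
\end{equation}
To see this, let $\A(I)_g$ be $\A(I)$ as a bimodule over itself, with right action twisted by $g$. These bimodules are simple because $\A(I)$ is a simple ring, and pairwise non-isomorphic by outerness. Hence $(1,\dots,1)$ generates their direct sum, which gives (\ref{galois}). With $\tr=\sum_{g\in\Gamma}g$, it follows that
\begin{equation}\label{basis}
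a=\sum_i x_i\tr(y_ia)=\sum_i\tr(ax_i)\,y_i\qquad(a\in\A(J),\ J\supset I).
\end{equation}

\subsection{Complete rationality}

A net is \emph{completely rational} \cite{KLM} if it is split and strongly additive and the index $\mu_\A=[\A(E')':\A(E)]$ is finite. Here $E$ is a union of two intervals with disjoint closures, and $E'$ is the interior of its complement.

\begin{theorem}\label{orb}
If $\A$ is completely rational, so is $\A^\Gamma$. Consequently the irreducible representations of $\A^\Gamma$ are M\"obius covariant with positive energy, and they generate a unitary modular tensor category.
\end{theorem}

The first assertion is due to Xu \cite{X}. The second holds for every completely rational net \cite{KLM}; see also \cite{GL1,BCL} for covariance and positivity.

\subsection{Solitons}

As in \cite{MS1} it is convenient to work on the universal cover of the circle.

\begin{definition}
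A \emph{soliton} $\pi$ is a family of normal representations $\pi_I$ of $\A(I)$ on one Hilbert space, indexed by the short intervals $I\subset\R$ and compatible with inclusions. It is \emph{$g$-twisted} if $\pi_{I+1}\circ g=\pi_I$ for all $I$, and \emph{twisted} if this holds for some $g\in\Gamma$. It has \emph{positive energy} if there is a unitary group $R(t)=e^{2\pi itL_0}$, with $L_0$ bounded below, such that $\Ad R(t)\circ\pi_I=\pi_{I+t}\circ r_t$.
\end{definition}

Keeping only the intervals in $(0,1)$ gives a soliton in the sense of \cite{DX}. A twisted soliton restricts to a representation of $\B$. Its twist is unique, because $\pi_I$ is faithful.

\begin{lemma}\label{descent}
For any two solitons,
$\Hom_\B(\pi,\pi')=\bigoplus_{g\in\Gamma}\Hom_\A(\pi\circ g,\pi')$. The components of $Y\in\Hom_\B(\pi,\pi')$ are
\begin{equation}\label{components}
Y_g=\sum_i\pi'_I(x_i)\,Y\,\pi_I(g(y_i)),
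\end{equation}
for any short $I$ and any $x_i,y_i\in\A(I)$ satisfying {\rm(\ref{galois})}.
\end{lemma}

\begin{proof}
Fix $I$. By (\ref{galois}) we have $\sum_gY_g=Y$. For $a\in\A(I)$ the two halves of (\ref{basis}) give
\begin{align*}
\pi'_I(a)Y_g&=\sum_{i,j}\pi'_I(x_j)\,Y\,\pi_I\big(\tr(y_jax_i)\,g(y_i)\big)\\
&=\sum_j\pi'_I(x_j)\,Y\,\pi_I(g(y_ja))=Y_g\,\pi_I(g(a)).
\end{align*}
This is the only decomposition of $Y$ into intertwiners from $\pi_I\circ g$ to $\pi'_I$, as one sees by inserting any other into (\ref{components}) and using (\ref{galois}). So $Y_g$ is the same for two nested intervals, and hence for all $I$.
\end{proof}

\begin{lemma}\label{induction}
Let $\A$ be completely rational. Every irreducible representation $\rho$ of $\B$ is contained in the restriction of a twisted soliton with positive energy.
\end{lemma}

\begin{proof}
\emph{Induction.} Let $\K_I$ be the Hilbert space obtained from the algebraic tensor product $\A(I)\otimes H_\rho$ and the positive form
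\[
(a\otimes\xi,\,a'\otimes\xi')=\big(\xi,\rho_I(\tr(a^*a'))\xi'\big).
\]
The algebra $\A(I)$ acts normally on $\K_I$, and $ab\otimes\xi=a\otimes\rho_I(b)\xi$ for $b\in\B(I)$. For $I\subset J$ the isometry $\K_I\to\K_J$ is onto, by (\ref{basis}). So the $\K_I$ form a local system on $\R$. As $\R$ is simply connected we may identify them all, and we obtain a soliton $\Pi$. The subspace $1\otimes H_\rho$ is cyclic for $\Pi$, and $\B$ acts on it by $\rho$.

\emph{The commutant $C$ of $\Pi$ is finite dimensional.} The unitaries $a\otimes\xi\mapsto g(a)\otimes\xi$ normalize $C$, and their common fixed space is $1\otimes H_\rho$. An element of $C^\Gamma$ preserves this space and commutes with $\rho$, so it is a scalar. Thus $\sum_g g(e)$ is a scalar $\geq1$ for every nonzero projection $e\in C$, and at most $|\Gamma|$ such projections can be mutually orthogonal.

\emph{Each irreducible summand $\pi$ of $\Pi$ is twisted.} Let $J$ be short, and choose $I$ with closure in the gap between $J-1$ and $J$. For $b\in\B(J)$, locality shows that $\Pi_{J-1}(b)$ and $\Pi_J(b)$ both act on $\K_I$ by $a\otimes\xi\mapsto a\otimes\rho_J(b)\xi$. As $J$ is arbitrary, $Y=1$ lies in $\Hom_\B(\pi,\pi')$, where $\pi'_J=\pi_{J+1}$. Its components are
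$Y_g=\sum_i\pi_{I+1}(x_i)\pi_I(g(y_i))$. With $I$ chosen as above, they commute with $\pi_J(\A(J))$, because each of $I$ and $I+1$ is disjoint from $J$ and lies in a short interval with it. So the $Y_g$ are scalars. One of them is nonzero, and then $\pi'=\pi\circ g$.

\emph{Energy.} By Th.~\ref{orb}, $\rho$ has a rotation group $R_\rho$. Then $R(t)(a\otimes\xi)=r_t(a)\otimes R_\rho(t)\xi$ is a strongly continuous group which implements the rotations in $\Pi$. By Lemma \ref{descent} the commutant $\Pi(\B)'$ is finite dimensional. Applying Th.~\ref{orb} to the irreducible summands of $\Pi|_\B$, we find a group $R_0(t)\in\Pi(\B)''$ with positive generator which implements the rotations on $\B$. Now $R(t)R_0(t)^*$ is a one-parameter group in $\Pi(\B)'$. It commutes with $R_0$ and has a bounded generator, so $\Pi$ has positive energy.

By continuity $R(t)$ commutes with the minimal central projections of $C$. Hence each isotypic component of $\Pi$ is a twisted soliton with positive energy, and one of them contains $\rho$.
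\end{proof}

\section{The net of a lattice and its $\mu$-index}

Let $Q\ne0$ be a positive definite even lattice, with dual $Q^*$. Put $\h=\R Q$, $T=\h/Q$ and $D=Q^*/Q$. Fix a bimultiplicative $\epsilon:Q\times Q\to\{\pm1\}$ with $\epsilon(\a,\a)=(-1)^{\<\a,\a\>/2}$. Integrals without limits are over $\R$.

\subsection{Loops and Fock spaces}

Let $L$ be the group of smooth $f:\R\to\h$ which vanish near $-\infty$ and equal a constant $\Delta_f\in Q$, the \emph{winding}, near $+\infty$. For an open interval $I$ let $L(I)=\{f\in L:\supp f'\subset I\}$. If $I$ and $J$ overlap, then
\begin{equation}\label{cover}
L(I\cup J)=L(I)+L(J),\qquad L(I)\cap L(J)=L(I\cap J).
\end{equation}
For the first equality, subtract an element of $L(I)$ with the same winding and use a partition of unity. Let $\L$ be the central extension of $L$ by $U(1)$ with product
\begin{equation}\label{product}
[f][g]=\epsilon(\Delta_f,\Delta_g)\,e^{\pi i\int\<f',g\>-\frac{\pi i}2\<\Delta_f,\Delta_g\>}\,[f+g],
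\end{equation}
and let $\L(I)$ be the subgroup over $L(I)$. The commutator of $[f]$ and $[g]$ is
\begin{equation}\label{commutator}
b(f,g)=e^{2\pi i\int\<f',g\>}=e^{-i\{f,g\}},\qquad\text{where }\{f,g\}=2\pi\int\<f,g'\>.
\end{equation}
It equals $1$ if $f'$ and $g'$ are supported in disjoint intervals.

Let $\s$ be an isometry of $Q$, of order $N$. Let $V_\s$ be the space of smooth $v:\R\to\h$ with $v(t+1)=\s v(t)$. Write $v=\sum_\nu v_\nu e^{2\pi i\nu t}$ with $\nu\in\frac1N\Z$, and put
\[
V^0_\s=\{v\in V_\s:v_0=0\},\qquad\|v\|_\s^2=4\pi^2\sum_{\nu>0}\nu|v_\nu|^2 .
\]
The Fock space $\F_\s$ carries the irreducible representation of the Weyl relations
\begin{equation}\label{weyl}
W(v)W(w)=e^{\pi i\int_0^1\<v',w\>}\,W(v+w)
\end{equation}
over $V_\s^0$ in which $(\Omega,W(v)\Omega)=e^{-\|v\|_\s^2/2}$. The translations $v\mapsto v(\cdot-t)$ are implemented by $e^{2\pi itL_0}$, where $L_0$ vanishes on $\Omega$ and is at least $1/N$ on $\Omega^\perp$.

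We recall the vacuum representation of the loop group of $T$ \cite{S,PS} in coordinates. For $f\in L$ put $m_f=\int tf'(t)\,dt$, and define $f^\flat\in V_1^0$ by $(f^\flat)'=\sum_nf'(\cdot-n)-\Delta_f$. On $\F_1\otimes\ell^2(Q)$ set
\begin{equation}\label{vacuum}
\pi^0[f]\,(\xi\otimes e^\b)=\epsilon(\Delta_f,\b)\,e^{2\pi i\<m_f,\b+\Delta_f/2\>}\;W(f^\flat)\xi\otimes e^{\b+\Delta_f}.
\end{equation}
This is a representation of $\L(I)$ for each short $I$. Indeed, apart from $\epsilon$, the two tensor factors have multipliers $\exp\big(\pi i\iint k(t-u)\<f'(t),g'(u)\>\big)$ with $k(t)=\frac12\sgn t-t$ and $k(t)=t$, while (\ref{product}) corresponds to $k(t)=\frac12\sgn t$. Since $Q$ is even, $\pi^0[f(\cdot-1)]=\pi^0[f]$.

\begin{definition}
The \emph{lattice net} is $\A_Q(I)=\pi^0(\L(I))''$, with vacuum $\Omega\otimes e^0$.
\end{definition}

The axioms are standard. Locality follows from (\ref{commutator}), and irreducibility from (\ref{vacuum}). The rotations have the positive generator which equals $L_0+\<\b,\b\>/2$ on $\F_1\otimes e^\b$, so the vacuum is cyclic for each $\A_Q(I)$ by the Reeh--Schlieder argument. M\"obius covariance then holds because M\"obius transformations preserve both (\ref{product}) and the vacuum state
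\begin{equation}\label{state}
\omega([f])=\delta_{\Delta_f,0}\;e^{-\|f^\flat\|_1^2/2}.
\end{equation}

\subsection{The two-interval inclusion}

In this subsection we write $\A$ for $\A_Q$ and $[f]$ for $\pi^0[f]$. The one-particle space of $\F_1$ is the Sobolev space $H^{1/2}(S^1,\h)$ modulo constants. For a closed real subspace $K$ let $\W(K)=\{W(k):k\in K\}''$, and let $K'$ be the symplectic complement. Araki's theorem \cite{A} states that
\[
\W(K)'=\W(K'),\qquad \W(K_1)\cap\W(K_2)=\W(K_1\cap K_2).
\]
For an open set $E\subset S^1$ let $K(E)$ be the closure of $C_c^\infty(E,\h)$. Then $K(E)'$ consists of the functions which are locally constant on $E$.

The grading of $\ell^2(Q)$ gives an action of the torus $\h/Q^*$ on $\A(I)$, in which $[f]$ has degree $\Delta_f$. The part $\A^0(I)$ of degree zero is generated by the $[f]$ with $f\in C_c^\infty(I,\h)$. As the vacuum is separating, restriction to $\F_1\otimes e^0$ identifies $\A^0(I)$ with $\W(K(I))$.

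Cut the circle into consecutive intervals $I_1,\dots,I_4$, and put $E=I_1\cup I_3$ and $J=I_4'$. Choose a real function $\ell\in C_c^\infty(J)$ which equals $1$ near $\bar I_2$.

\begin{lemma}\label{relative}
$\A^0(J)\cap\A(I_2)'$ is the von Neumann algebra $\N$ generated by the $[k]$, $k\in C_c^\infty(E,\h)$, and the $[\l\ell]$, $\l\in Q^*$.
\end{lemma}

\begin{proof}
An element of $K(J)\cap K(I_2)'$ has a representative which equals $0$ on $I_4$ and some $h\in\h$ on $I_2$. After subtracting $h\ell$ it vanishes outside $E$, and so lies in $K(E)$: separate the endpoints by a partition of unity, translate each piece inwards and mollify. By Araki's theorem, $\M=\A^0(J)\cap\A^0(I_2)'$ is therefore generated by $\N$ and the group $\{[h\ell]:h\in\h\}$. This group normalizes $\N$.

Conjugation by a loop of winding $\a$ in $I_2$ gives an automorphism $\theta_\a$ of $\M$ which fixes $\N$ and multiplies $[h\ell]$ by $e^{2\pi i\<\a,h\>}$. We have to show that $\M^\theta\subset\N$.

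Write $[h\ell]=e^{2\pi i\<h,q\>}$ by Stone's theorem, so that $\theta_\a(q)=q+\a$. Then $\N$ contains every bounded $Q$-periodic Borel function of $q$. Let $\Theta$ be a fundamental domain for $Q$ in $\h$, and put
\[
e_\a=1_\Theta(q+\a),\qquad z(h)=\sum_{\a\in Q}e^{-2\pi i\<h,\a\>}e_\a .
\]
The unitary $[h\ell]z(h)^*$ is a periodic function of $q$, so it lies in $\N$. Hence $\Ad z$ is an action of the torus $\h/Q^*$ on $\N$, and $\M$ is generated by $\N$ and the $e_\a$. So $\M$ is the $\s$-weakly closed span of the products $ne_\b$, where $n\in\N$ is homogeneous of some degree $\gamma$, meaning that $ne_\a=e_{\a+\gamma}n$ for all $\a$. The normal map
\[
\Phi_\gamma(x)=\sum_{\a\in Q} e_{\a+\gamma}\,\theta_\a(x)\,e_\a
\]
sends each such product to $n$ or to $0$. Thus $\Phi_\gamma(\M)\subset\N$ for all $\gamma\in Q$. If $x\in\M^\theta$, the $\Phi_\gamma(x)$ are the Fourier coefficients of $x$ under $\Ad z$, and so $x\in\N$.
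\end{proof}

\begin{theorem}\label{rational}
The net $\A_Q$ is completely rational, with $\mu$-index $|D|$.
\end{theorem}

\begin{proof}
A net is split if $e^{-tL_0}$ is of trace class for all $t>0$ \cite{DLR}. This holds here because $Q$ is positive definite.

Let $J_1,J_2$ be obtained by removing a point from an interval $I$. An $H^{1/2}$ function which is constant on $J_1$ and on $J_2$ is constant on $I$, so $K(J_1\cup J_2)=K(I)$. Thus $\A(J_1)\vee\A(J_2)$ contains $\A^0(I)$. It also contains loops of every winding, so it equals $\A(I)$. This is strong additivity.

The algebra $\A(E')'=\A(J)\cap\A(I_2)'$ is graded by $Q$, and its subalgebra $\A(I_1)$ contains a unitary of each degree. By Lemma \ref{relative} it is generated by $\A(E)$ and the $[\l\ell]$, $\l\in Q^*$. These unitaries normalize $\A(E)$, and belong to it when $\l\in Q$.

Choose a smooth real function $\tilde\ell$ on $S^1$ which is $0$ near $\bar I_1$ and $1$ near $\bar I_3$. For $\mu\in Q^*$, conjugation by $[\mu\tilde\ell]$ fixes $\A(E)$ by (\ref{commutator}), and multiplies $[\l\ell]$ by $e^{2\pi i\<\mu,\l\>}$ by (\ref{weyl}). So $D$ acts on $\A(E')'$ with spectral subspaces $\A(E)[\l\ell]$, $\l\in D$. Averaging over $D$ is then an expectation onto $\A(E)$ of index $|D|$. It is the only normal expectation, since the inclusion is irreducible by strong additivity.
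\end{proof}

\section{Orbifolds}

Let $\Gamma$ act on $\A_Q$ as in \S2.2. We assume that each $\s\in\Gamma$ is induced by an automorphism of $\L$ of the form
\[
\s[f]=\eta_\s(\Delta_f)\,[\s f],
\]
where $\eta_\s:Q\to U(1)$ and the $\s$ on the right is an isometry of $Q$. This includes the groups of \cite{DX}, where $\eta_\s=\pm1$. Different elements of $\Gamma$ may give the same isometry. We fix $\s\in\Gamma$ until \S4.3.

\subsection{The twisted loop group}

Put $sf=\s f(\cdot-1)$, and lift $s$ to the automorphism $s[f]=\eta_\s(\Delta_f)[sf]$ of $\L$. Let $\L_\s$ be $\L$ with the right side of (\ref{product}) multiplied by $\prod_{n>0}b(f,s^ng)$. Only finitely many factors differ from $1$, and the product is bimultiplicative and $s$-invariant. So $\L_\s$ is a group and $s$ is an automorphism of it. For short $I$ the subgroup $\L(I)$ is unchanged. The commutator becomes
\[
b_\s(f,g)=\prod_{n\in\Z}b(s^nf,g).
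\]
Since $b_\s(sf-f,g)=1$, the map $x\mapsto s(x)x^{-1}$ is a homomorphism from $\L_\s$ to its center. Its image meets $U(1)$ trivially, because $sf=f$ forces $f=0$.

\begin{definition}\label{Gsigma}
The \emph{twisted loop group} is $G_\s=\L_\s/\{s(x)x^{-1}:x\in\L_\s\}$.
\end{definition}

Let $L_\s T$ be the group of smooth $F:\R\to T$ with $F(t+1)=\s F(t)$. Periodization $pf=\sum_{n\in\Z}s^nf$ defines maps $L\to L_\s T$ and $C_c^\infty(\R,\h)\to V_\s$. Both are onto: after subtracting the periodization of a cutoff of $F$ near $0$, we are left with a function which vanishes near $\Z$, and this is the periodization of its restriction to $[0,1]$. In both cases the kernel is the image of $1-s$: if $pf=0$, then $g=\sum_{n\geq0}s^nf$ lies in the domain of $p$, and $f=g-sg$.

So $G_\s$ is a central extension of $L_\s T$ by $U(1)$. If $y\in G_\s$ lies over $F$, and we lift $F$ to a smooth $\h$-valued function, then (\ref{commutator}) gives
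\begin{equation}\label{conj}
y\,[g]\,y^{-1}=e^{-i\{F,g\}}[g]\qquad(g\in L).
\end{equation}
Let $Z_\s\subset G_\s$ be the subgroup over the $F$ for which $F'$ is constant.

\begin{lemma}\label{structure}
{\rm(1)} The center $C_\s$ of $G_\s$ is the subgroup over the constant loops with value in $D^\s$.

{\rm(2)} There are elements $W(v)\in G_\s$ over $v\in V_\s$ which satisfy {\rm(\ref{weyl})}, such that $W(pf)=[f]$ whenever $f\in C_c^\infty(I,\h)$ with $I$ short.

{\rm(3)} $Z_\s$ commutes with $W(V_\s^0)$, and each element of $G_\s$ is uniquely a product $W(v)z$ with $v\in V_\s^0$ and $z\in Z_\s$.
\end{lemma}

\begin{proof}
(1) By (\ref{conj}), $y$ is central if and only if $\int\<F,g'\>\in\Z$ for all $g\in L$. This says that $F$ is a constant in $Q^*$.

(2) For $f\in C_c^\infty(\R,\h)$ put $w(f)=\exp\big(\pi i\sum_{n>0}\int\<f',s^nf\>\big)[f]$. The product in $\L_\s$ gives
\[
w(f)w(g)=\exp\Big(\pi i\sum_{n\in\Z}\int\<f',s^ng\>\Big)\,w(f+g),
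\]
and the sum equals $\int_0^1\<(pf)',pg\>$. In $G_\s$ we have $w(sf)=w(f)$, hence $w(f-sf)=1$. So $W(pf)=w(f)$ is well defined.

(3) For each $F\in L_\s T$ there is a unique $v\in V_\s^0$ such that $F'-v'$ is constant. If $F'$ is a constant, it lies in $\h^\s$, and (\ref{conj}) becomes
\begin{equation}\label{slope}
y\,W(v)\,y^{-1}=e^{2\pi i\<F',v_0\>}\,W(v)\qquad(v\in V_\s).
\end{equation}
Both assertions follow.
\end{proof}

Let $X_\s$ be the set of characters of $C_\s$ which are the identity on $U(1)$. It has $|D^\s|$ elements. We consider only those unitary representations of $Z_\s$ in which $U(1)$ acts by scalar multiplication and $h\mapsto W(h)$, $h\in\h^\s$, is strongly continuous.

\begin{lemma}\label{zero}
For each $\chi\in X_\s$ there is an irreducible representation $U_\chi$ of $Z_\s$ in which $C_\s$ acts by $\chi$. Every representation of $Z_\s$ is a direct sum of copies of these.
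\end{lemma}

\begin{proof}
Let $S$ be a maximal abelian subgroup of $Z_\s$ containing the torus $U(1)W(\h^\s)$. By (\ref{slope}) it lies over the constant loops $T^\s$. So it contains this torus with finite index, and it is compact. The commutator defines a homomorphism from $Z_\s/S$ to the dual group of $S/C_\s$, which is injective by maximality. Its image separates the points of $S/C_\s$, since $C_\s$ is also the center of $Z_\s$. Hence it is onto.

Thus $Z_\s/S$ permutes simply transitively the characters of $S$ which extend a given $\chi$. Choose one of them, $\psi$, and let $U_\chi$ be induced from $\psi$. Its weight spaces for $S$ are one dimensional and are permuted transitively, so it is irreducible. Any representation is the sum of its weight spaces for $S$. An orthonormal basis of the $\psi$-weight space splits the part with central character $\chi$ into copies of $U_\chi$.
\end{proof}

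\begin{definition}
Let $\pi_{\s,\chi}$ be the irreducible representation of $G_\s$ on $H_{\s,\chi}=\F_\s\otimes U_\chi$ in which $W(V_\s^0)$ acts on the first factor and $Z_\s$ on the second.
\end{definition}

This is the group form of the twisted modules of \cite{Le,BK}.

\subsection{Construction and classification of the solitons}

Fix short intervals $I$ and $J$ with $\bar I\subset J$, and a real $\kappa\in C_c^\infty(J)$ which equals $1$ on $I$.

\begin{lemma}\label{smooth}
There are smooth functions $a_j,b_j:\R\to\h$, with $\sum_j(\|a_j\|_{C^m}+\|b_j\|_{C^m})$ finite for every $m$, such that
\[
\|pf\|_\s^2+\sum_j\{a_j,f\}^2=\|f^\flat\|_1^2+\sum_j\{b_j,f\}^2\qquad(f\in C_c^\infty(I,\h)).
\]
\end{lemma}

\begin{proof}
Let $P_\nu$ be the spectral projection of $\s$ on $\h\otimes\Co$ for the eigenvalue $e^{2\pi i\nu}$. Then $(pf)_\nu=P_\nu\int f(t)e^{-2\pi i\nu t}dt$. Hence
\[
\|pf\|_\s^2=\lim_{y\downarrow0}\iint\<f'(t),k_\s(t-u+iy)f'(u)\>\,dt\,du,\qquad
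k_\s(z)=\sum_{\nu>0}\frac{e^{2\pi i\nu z}}{\nu}P_\nu ,
\]
and $\|f^\flat\|_1^2$ is given by the same formula with $k_1$. Summing geometric series, we get
\[
k_\s'(z)-k_1'(z)=2\pi i\sum_{0<\nu\leq1}\frac{e^{2\pi i\nu z}-e^{2\pi iz}}{1-e^{2\pi iz}}\,P_\nu ,
\]
which extends holomorphically across $(-1,1)$. So $\|pf\|_\s^2-\|f^\flat\|_1^2$ is a quadratic form in $f'$ whose kernel is smooth on $J\times J$.

Multiply the real part of this kernel by $\kappa(t)\kappa(u)$ and expand it in a real Fourier series. The form becomes $\sum_{j,l}c_{jl}\{u_j,f\}\{u_l,f\}$, with $\h$-valued trigonometric functions $u_j$ and rapidly decreasing $c_{jl}\in\R$. Now use $4xy=(x+y)^2-(x-y)^2$. The $a$'s and $b$'s are the functions $\frac12|c_{jl}|^{1/2}(u_j\pm u_l)$, sorted according to the signs with which their squares occur.
\end{proof}

\begin{proposition}\label{normal}
The restriction of $\pi_{\s,\chi}$ to $\L(I)$ extends to a normal representation of $\A_Q(I)$. These extensions form an irreducible $\s$-twisted soliton, which we also denote by $\pi_{\s,\chi}$.
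\end{proposition}

\begin{proof}
For a smooth $h:\R\to\h$ let $\gamma_h$ be the automorphism $[f]\mapsto e^{-i\{h,f\}}[f]$ of $\L(I)$. It is conjugation by $[\kappa h]\in\L(J)$. So in both $\pi^0$ and $\pi_{\s,\chi}$ it is implemented by unitaries which depend strongly continuously on $h\in C^\infty$.

Consider the largest subspace of $H_{\s,\chi}$ on which $\L(I)$ acts as a subrepresentation of a multiple of $\pi^0$. By (\ref{conj}) each element of $G_\s$ acts on $\L(I)$ as some $\gamma_h$, and $\pi^0\circ\gamma_h\cong\pi^0$. So this subspace is invariant under $G_\s$, and it is either zero or everything. It is therefore enough to find one state of $\L(I)$ which is given by a density matrix in each of the two representations.

Take a unit vector $\xi\in U_\chi$ with $W(h)\xi=e^{2\pi i\<\mu,h\>}\xi$ for all $h\in\h^\s$, where $\mu\in\h^\s$. The vector state $\varphi$ of $\Omega\otimes\xi$ satisfies
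\[
\varphi([f])=e^{2\pi i\int\<\mu,f\>}\,e^{-\|pf\|_\s^2/2}\qquad(f\in L(I),\ \Delta_f=0).
\]
Let $c$ be uniformly distributed in a fundamental domain for $Q^*$ in $\h$, and let $\zeta_j$ be standard Gaussian variables, all independent. The random functions
\[
h_1(t)=c-\mu t+\sum_j\zeta_ja_j(t),\qquad h_2(t)=\sum_j\zeta_jb_j(t)
\]
are almost surely smooth. In the mean of $\varphi(\gamma_{h_1}[f])$, the average over $c$ gives zero unless $\Delta_f=0$, and in that case the term $-\mu t$ cancels the phase of $\varphi$. By Lemma \ref{smooth} and (\ref{state}),
\[
\E\,\varphi(\gamma_{h_1}[f])=\delta_{\Delta_f,0}\,\exp\Big(-\tfrac12\|pf\|_\s^2-\tfrac12\sum_j\{a_j,f\}^2\Big)=\E\,\omega(\gamma_{h_2}[f])
\]
for all $f\in L(I)$. The left side is a mixture of vector states of $\pi_{\s,\chi}$, and the right side is a mixture of vector states of $\pi^0$. This proves the first assertion.

The extensions are compatible with inclusions. They are $\s$-twisted because $s(x)=x$ in $G_\s$, and irreducible because the groups $\L(I)$ generate $G_\s$.
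\end{proof}

\begin{proposition}\label{converse}
A $\s$-twisted soliton $\pi$ of $\A_Q$ with positive energy is a direct sum of solitons $\pi_{\s,\chi}$.
\end{proposition}

\begin{proof}
We first show that $\pi$ comes from $G_\s$. For $x\in\L(I)$ with $I$ short put $\pi(x)=\pi_I(\pi^0(x))$. The twisting condition says that $\pi(s(x))=\pi(x)$. Two intervals of length less than $1/2$ lie in a common short interval after one of them is translated by an integer. So for $f$ and $g$ belonging to any two such intervals, the commutator of $\pi[f]$ and $\pi[g]$ is $b_\s(f,g)$.

Suppose that $\pi$ has been extended to the subgroups of $\L_\s$ over $L(J_1)$ and $L(J_2)$, where $J_1$ and $J_2$ overlap. By (\ref{cover}) these subgroups, and their intersection, are generated by elements belonging to intervals of length less than $1/2$. So the two extensions agree on the intersection and have mutual commutator $b_\s$. Hence $x_1x_2\mapsto\pi(x_1)\pi(x_2)$ extends $\pi$ to the subgroup over $L(J_1\cup J_2)$. Continuing in this way we get an $s$-invariant representation of $\L_\s$, that is, a representation of $G_\s$.

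By a partition of unity, $W(v)$ is a product of two local elements and a phase. It follows that $\pi(W(v))$ is strongly continuous in $v\in V_\s$, and that $\Ad R(t)$ takes it to $\pi(W(v(\cdot-t)))$. We claim that $W(V_\s^0)$ acts as a multiple of the Fock representation. The proposition then follows from Lemma \ref{zero}, applied to the multiplicity space.

Remove the largest subspace on which the claim holds. Its complement $H$ is invariant under $R(t)$. Suppose that $H\neq0$. Let $m$ be the bottom of the energy spectrum on $H$, and let $\xi\in H$ be a unit vector with energy in $[m,m+1/N)$. Apply the Stone--von Neumann theorem to the elements of $V_\s^0$ with frequencies $|\nu|\leq n$. It gives $H=\F^{(n)}\otimes H_n$, where $\F^{(n)}$ is the Fock space of these modes, and $R(t)$ is the tensor product of the Fock rotations with a unitary group on $H_n$. The generator of the latter is at least $m$, and the nonzero Fock energies are at least $1/N$. Hence $\xi\in\Omega\otimes H_n$ for every $n$. So $(\xi,\pi(W(v))\xi)=e^{-\|v\|_\s^2/2}$ for all trigonometric polynomials in $V_\s^0$, and by continuity for all $v\in V_\s^0$. Thus $\xi$ generates a Fock representation inside $H$, a contradiction.
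\end{proof}

\subsection{The irreducible representations of the orbifold}

The solitons $\pi_{\s,\chi}$ are pairwise inequivalent, since the twist determines $\s$ and the action of $C_\s$ determines $\chi$. An element $\tau\in\Gamma$ acts on $\L$ and carries the whole construction for $\s$ to that for $\tau\s\tau^{-1}$. Therefore
\begin{equation}\label{action}
\pi_{\s,\chi}\circ\tau^{-1}\cong\pi_{\tau\s\tau^{-1},\,\tau\chi},\qquad\text{where }\tau\chi=\chi\circ\tau^{-1}.
\end{equation}
In particular the centralizer $\Gamma_\s$ of $\s$ acts on $X_\s$. Let $\Gamma_{\s,\chi}$ be the stabilizer of $\chi$. Each $\tau\in\Gamma_{\s,\chi}$ is implemented in $\pi_{\s,\chi}$ by a unitary $u_\tau$, unique up to a phase. These unitaries form a projective representation, with a cocycle $c_{\s,\chi}$. Decompose it as
\[
H_{\s,\chi}=\bigoplus_\delta M_\delta\otimes H_{\delta,\s,\chi},
\]
where $M_\delta$ runs over the irreducible projective representations of $\Gamma_{\s,\chi}$ with cocycle $c_{\s,\chi}$.

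\begin{theorem}\label{main}
Let $\s$ run over representatives of the conjugacy classes of $\Gamma$, let $\chi$ run over representatives of the $\Gamma_\s$-orbits in $X_\s$, and let $\delta$ be as above. Each $H_{\delta,\s,\chi}$ is a nonzero irreducible representation of $\A_Q^\Gamma$, and every irreducible representation of $\A_Q^\Gamma$ is equivalent to exactly one of them. They are the simple objects of a unitary modular tensor category.
\end{theorem}

\begin{proof}
By Lemma \ref{descent} and (\ref{action}), the $u_\tau$ form a basis of the commutant of $\A_Q^\Gamma$ on $H_{\s,\chi}$. This commutant is thus the twisted group algebra of $\Gamma_{\s,\chi}$, acting faithfully. So for fixed $(\s,\chi)$ the $H_{\delta,\s,\chi}$ are nonzero, irreducible and inequivalent. By the same lemma, solitons in different $\Gamma$-orbits have disjoint restrictions to $\A_Q^\Gamma$. Solitons in the same orbit have equivalent restrictions.

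The net $\A_Q$ is completely rational by Th.~\ref{rational}. By Lemma \ref{induction} and Prop.~\ref{converse}, every irreducible representation of $\A_Q^\Gamma$ occurs in some $H_{\s,\chi}$. The last assertion follows from Th.~\ref{orb}.
\end{proof}

The list does not depend on how the solitons are constructed:

\begin{corollary}
Every irreducible $\s$-twisted soliton of $\A_Q$ is equivalent to $\pi_{\s,\chi}$ for exactly one $\chi\in X_\s$.
\end{corollary}

\begin{proof}
By Lemma \ref{descent} its restriction to $\A_Q^\Gamma$ is a finite sum of irreducible representations. By Th.~\ref{main} it shares a summand with one of the solitons we have constructed. Now apply Lemma \ref{descent} and (\ref{action}).
\end{proof}

\begin{remark}\label{labels}
In \cite{DX} the solitons are labelled by $Q^*/Q_\s^*$, where $Q_\s=\{\mu\in Q^*:(1-\s)\mu\in Q\}$. This is the dual group of $D^\s=Q_\s/Q$, and is identified there with $D^\s$. To obtain these labels, choose $\chi_0\in X_\s$ and put $\chi_\l=e^{2\pi i\<\l,\cdot\>}\chi_0$. Then $\tau\chi_\l=\chi_{\tau\l+\l_\tau}$ for $\tau\in\Gamma_\s$, where $\l_\tau$ is defined by $\tau\chi_0=\chi_{\l_\tau}$. If $\Gamma_\s$ fixes some $\chi_0$, we recover the linear action of \cite[Prop.~4.25]{DX}.

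Such a $\chi_0$ need not exist. Let $Q=\Z\a\oplus\Z\b$ with $\a\perp\b$ and $\<\a,\a\>=\<\b,\b\>=2$, and let $\epsilon(m\a+n\b,m'\a+n'\b)=(-1)^{mm'+nn'}$. Take $\s=\mathrm{diag}(-1,1)$ with $\eta_\s=1$, and $\tau=\mathrm{diag}(1,-1)$ with $\eta_\tau(m\a+n\b)=(-1)^m$. These generate a Klein four-group. The proof that $p$ is onto gives an $\R\a$-valued $f\in L$ with $pf=\a/2$ and $\Delta_f=\a$. Then $[f]\in C_\s$ and $\tau[f]=-[f]$, so $\tau$ fixes no element of $X_\s$. The orbits and stabilizers in \cite[Th.~4.30]{DX} must therefore be understood as those of the action (\ref{action}) on the solitons themselves, as in Th.~\ref{main}.
\end{remark}

\end{document}
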